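# Boundary extensions of conformal maps: computability in infinite connectivity, and optimal complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNicholl proved that a computable conformal map of the disk onto a bounded domain with a computable boundary connectivity function $g$ has a computable boundary extension, and asked for the complexity of this computation. We extend his theorem, in the form of an equivalence, to infinitely connected domains whose complementary components have square-summable diameters. We also answer his question. Up to constant factors and a bounded shift of $k$, computing $k$ bits of a boundary value requires $\sum_{j\le k}4^{g(j)-j}$ bits of working precision, and this many suffice. Polynomial-time computability always passes to the boundary exactly when $g(k)=k+O(\log k)$.

## 1. Introduction

Conformal means holomorphic and injective. We write $\Delta(z,r)$ for an open disk and $\mathbb D=\Delta(0,1)$. Computability is meant in the usual sense of computable analysis [We]. The *boundary extension* of a map is its continuous extension to the closure of its domain, and we denote it by the same letter.

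### Previous results

A *boundary connectivity function* for $D$ is a function $g:\mathbb N\to\mathbb N$ such that distinct $p,q\in\partial D$ with $|p-q|\le2^{-g(k)}$ are joined by an arc in $\partial D$ of diameter less than $2^{-k}$.

* McNicholl [M1] proved that a computable conformal map $\phi$ of $\mathbb D$ onto a bounded domain with a computable boundary connectivity function $g$ has a computable boundary extension. He asked for the complexity of computing $\phi(1)$ from $\phi$ and $g$.
* The converse is false [BRY, M2]. Binder, Rojas and Yampolsky [BRY] showed that, for simply connected domains, a computable "Carathéodory modulus" is necessary and sufficient. They also showed that the extension can have arbitrarily high complexity when the domain is unrestricted.
* Andreev, Daniel and McNicholl [ADM] proved a sufficient condition like McNicholl's for finitely connected domains.
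* In infinite connectivity, the results I know of concern only the existence of a continuous extension. Luo and Yao [LY] obtain it when the boundary components of the image are locally connected and have summable diameters. Ntalampekos [N] obtains it for square-summable diameters when these components are Jordan curves or points. Both also restrict the size of the set of point components.

The complexity of computing $\phi$ inside $\mathbb D$ from a description of $\partial D$ is a different problem, studied in [BBY].

### Arbitrary connectivity

A *hole* of a domain is a component of its complement in $\widehat{\mathbb C}$. A *circle domain* is a domain whose holes are closed round disks or points. Every countably connected domain is a conformal image of a circle domain [HS].

Call a bounded circle domain *computable* if it is a computably enumerable (c.e.) union of rational open disks, and its boundary circles can be listed without repetition, in a finite or infinite sequence, with uniformly computable centers and radii.

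A *connectivity function* for a bounded domain $D$ is a strictly increasing $g:\mathbb N\to\mathbb N$ with the following property. If $K$ is a hole of $D$, $p,q\in\partial K$ and $|p-q|\le2^{-g(k)}$, then $p$ and $q$ lie in a continuum in $K$ of diameter at most $2^{-k}$. A boundary connectivity function can always be made strictly increasing, and it is then a connectivity function.

**Theorem 1.** *Let $\phi$ map a bounded circle domain $\Omega$ conformally onto a bounded domain $D$. Assume:*

* **(H1)** *$\sum(\operatorname{diam}K)^2<\infty$, where $K$ ranges over the bounded holes of $D$;*
* **(H2)** *the point holes of $\Omega$, or those of $D$, form a set of $\sigma$-finite length.*

*Then the following hold.*

*(a) $\phi$ has a boundary extension if and only if $D$ has a connectivity function.*

*(b) If $\Omega$ and $\phi$ are computable, then $\phi$ has a computable boundary extension if and only if $D$ has a computable connectivity function.*

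Hypothesis (H2) is automatic in countable connectivity, and both hypotheses are automatic in finite connectivity. Neither has to hold effectively. In particular, the series in (H1) need not have a computable rate of convergence.

For $\Omega=\mathbb D$, part (b) contains McNicholl's theorem and is a form of the criterion in [BRY]. Part (a) is close to [LY, N]; the main new assertion is (b). Proposition 8 shows that the exponent $2$ cannot be raised in (a), and hence not in the version of (b) relative to an arbitrary oracle.

### Complexity

For strictly increasing $g$ put
$$S(k)=\sum_{j=0}^k4^{\,g(j)-j}.$$
Note that $k\le g(k)<S(k)$. For an integer $R\ge1$, let $\mathcal C(g,R)$ be the class of conformal maps $\phi$ on $\mathbb D$ such that $|\phi|\le R$, $|\phi'(0)|\ge1/R$, and $g$ is a connectivity function for $\phi(\mathbb D)$.

Algorithms access $\phi$ by evaluation. A *query* consists of a point $z\in\mathbb D$ whose coordinates are written with $\ell$ binary places, and an integer $n$ in unary. Its *size* is $\ell+n$. The answer is a point with $n+2$ binary places within $2^{-n}$ of $\phi(z)$. We call $\phi$ *polynomial-time* if queries can be answered in time polynomial in their size.

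**Theorem 2.** *Fix $R$. There are two algorithms which, given $k\ge\log_2R+2$ and oracles for $g$, for $\phi\in\mathcal C(g,R)$ and for $z\in\overline{\mathbb D}$, compute $\phi(z)$ within $2^{-k}$ in time polynomial in $S(k+2)$.*

*(a) The first makes a single query to $\phi$, of size $O_R(S(k+2))$.*

*(b) The second has expected time polynomial in $g(k+2)$ when $z$ is uniformly distributed on $\partial\mathbb D$. For each $\phi$, its time is also polynomial in $g(k+2)$ at each $z\in\partial\mathbb D$ outside a set of Hausdorff dimension zero.*

Part (a) is a modulus of continuity estimate, of a kind known for Jordan domains [D]. What is new is part (b) and the following matching lower bounds.

Call $\phi$ a *Jordan $g$-map* if it maps $\mathbb D$ conformally onto a Jordan domain for which $g$ is a boundary connectivity function in McNicholl's sense. Call $g$ *polynomial-time* if $1^k\mapsto1^{g(k)}$ is computable in polynomial time.

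**Theorem 3.** *There is an absolute constant $\kappa$ such that the following hold for every strictly increasing $g$ with $g(0)\ge\kappa$.*

*(a) There is an $R$ such that, for each $k\ge9$, every algorithm that computes $\phi(1)$ within $2^{-k}$ for all Jordan $g$-maps in $\mathcal C(g,R)$ must, in the worst case, make a query of size greater than $4^{-\kappa}S(k-8)$.*

*(b) Suppose $g$ is polynomial-time, and $x\in\mathbb R$ is computable within $2^{-k}$ in time polynomial in $S(k-9)$ for $k\ge 9$. Then $x=\phi(1)$ for some polynomial-time Jordan $g$-map $\phi$.*

For example, if $g(k)=\lambda k+\kappa$ with an integer $\lambda\ge2$, the optimal query size is $\Theta(4^{(\lambda-1)k})$, while the average time over the circle is polynomial in $k$.

**Corollary 4.** *Let $g$ be strictly increasing and polynomial-time, with $g(0)\ge\kappa$. The following are equivalent.*

1. *$g(k)=k+O(\log k)$.*
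2. *Every polynomial-time conformal map of $\mathbb D$ onto a bounded domain with connectivity function $g$ has a polynomial-time boundary extension.*
3. *The number $\phi(1)$ is polynomial-time computable for every polynomial-time Jordan $g$-map $\phi$.*

*Moreover, whenever $S(k+1)\le S(k)^{O(1)}$, the real values $\phi(1)$ of polynomial-time Jordan $g$-maps are exactly the reals computable in time polynomial in $S(k)$.*

Thus $g(k)=2k+\kappa$ yields exactly the reals computable in time $2^{O(k)}$. No complexity-theoretic hypothesis is used.

## 2. A separation lemma

Collapse each hole of a domain $\Omega$ to a point, and let $\pi_\Omega$ be the resulting quotient map of the sphere. A homeomorphism $\phi:\Omega\to D$ extends to a homeomorphism $\hat\phi$ of the quotients ([S]; see also [N, §3]). Put
$$E^\phi=\pi_D^{-1}\big(\hat\phi(\pi_\Omega(E))\big).$$
Then $B\mapsto B^\phi$ is a bijection between holes, and $E^\phi$ is the union of $\phi(E\cap\Omega)$ and the sets $B^\phi$ for holes $B$ meeting $E$.

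The quotient maps are closed and have connected fibers, so $E\mapsto E^\phi$ preserves compactness and connectedness. The cluster set of $\phi$ at a hole $B$ is $\partial(B^\phi)$. Hence, if $\phi$ has a boundary extension, then $\phi(\partial B)=\partial(B^\phi)$.

We use Janiszewski's theorem [P, §1.1]: if two closed subsets of the sphere have connected or empty intersection, and neither separates $a$ from $b$, then their union does not separate $a$ from $b$. The next lemma adapts the classical argument of [P, §2.2].

**Lemma 5.** *Let $\phi:\Omega\to D$ be a conformal map between bounded domains, and let $g$ be a connectivity function for $D$. Let $B$ be a hole of $\Omega$ and $U$ a bounded open set. Suppose that $J=\partial U\setminus B$ is nonempty and $\operatorname{diam}J^\phi\le2^{-g(k)}$. Then one of the sets $\phi(\Omega\cap U)$, $\phi(\Omega\setminus\overline U)$ lies in a closed disk of radius $2^{-k}$.*

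*Proof.* Let $K=B^\phi$ and let $Y$ be the closure of $J^\phi$. Since $J^\phi$ misses $K$, we have $Y\cap K\subset\partial K$.

If $Y\cap K\neq\emptyset$, fix $p\in Y\cap K$. Join $p$ to each point of $Y\cap K$ by a continuum in $K$ of diameter at most $2^{-k}$, and let $Z$ be the closure of the union of these continua. If $Y\cap K=\emptyset$, take any $p\in Y$ and put $Z=\emptyset$. In both cases $X=Y\cup Z$ lies in $\overline\Delta(p,2^{-k})$, and $X\cap K=Z$ is connected or empty.

Suppose that $a\in\phi(\Omega\cap U)$ and $b\in\phi(\Omega\setminus\overline U)$ both lie outside this disk. Neither $X$ nor $K$ separates them. So they are joined by a path $\beta$ missing $X\cup K\supset(\partial U)^\phi$. The connected set $\beta^{\phi^{-1}}$ then meets $U$ and its exterior but misses $\partial U$, which is impossible. ∎

## 3. Proof of Theorem 1

Let $B_0$ be the unbounded hole of $\Omega$. Let $B_\infty$ be the hole for which $B_\infty^\phi$ is unbounded; possibly $B_\infty=B_0$.

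The set $\overline\Omega$ is a closed disk minus the interiors of the bounded disk holes. If $\Omega$ is computable, $\overline\Omega$ is therefore *effectively compact*: its finite covers by rational disks can be enumerated. For a computable function on an effectively compact set, one can compute a modulus of uniform continuity and, if the function is positive, a positive lower bound.

**Lemma 6.** *Let $\eta>0$.*

*(a) There is a finite list of disk holes containing $B_0$ and all holes of diameter greater than $\eta$.*

*(b) For each hole $B$ there is $\eta'\in(0,\eta)$ such that every other hole within distance $\eta'$ of $B$ has diameter at most $\eta$.*

*If $\Omega$ is computable, the list can be computed from a rational $\eta$. If moreover $B$ is a disk, $\eta'$ can be computed from $\eta$ and the index of $B$.*

*Proof.* The closed disk bounded by $\partial B_0$ is covered by the interiors of the bounded disk holes and the disks $\Delta(z,\eta/2)$ with rational $z\in\Omega$. Take a finite subcover, which in the computable case can be found by search. A bounded disk hole not used in the subcover has its center within $\eta/2$ of $\Omega$. This proves (a).

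For (b), take $\eta'$ smaller than $\eta$ and than the distance from $B$ to each other listed hole. ∎

### 3.1. Sufficiency

Let $g$ be a connectivity function for $D$. Fix an integer
$$M\ge\operatorname{area}D+\sum_{K\text{ bounded}}(\operatorname{diam}K)^2$$
and distinct rational points $z',z''\in\Omega$. We consider only $k$ so large that $2^{1-k}<|\phi(z')-\phi(z'')|$. Then, whenever Lemma 5 applies and $z',z''\notin\overline U$, the set lying in the small disk must be $\phi(\Omega\cap U)$.

The next proof uses Schramm's idea [S] of charging a curve for the holes it crosses. The point is that the scales can be chosen from $M$, $g$ and the geometry of $\Omega$, without knowing the sizes of the individual holes of $D$.

**Lemma 7.** *For each hole $B$ of $\Omega$ and each such $k$, there is $\rho>0$ such that*
$$\operatorname{diam}\phi(\Omega\cap\Delta(\zeta,\rho))\le2^{1-k}\qquad\text{for all }\zeta\in\partial B.$$
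*If $\Omega$ and $g$ are computable and $B$ is a disk, then $\rho$ can be computed from $k$ and the index of $B$.*

*Proof.* Put $n=36M\,4^{g(k)}$. Choose $\rho_1$ smaller than the distance from $B$ to $z'$, to $z''$, and to each of $B_0,B_\infty$ that differs from $B$. By Lemma 6, choose $\rho_2,\dots,\rho_n$ so that $\rho_{l+1}<\rho_l/4$ and every other hole within $\rho_{l+1}$ of $B$ has diameter at most $\rho_l/4$. We show that $\rho=\rho_n/2$ works.

Fix $\zeta\in\partial B$ and let $A_l=\{\rho_l/2\le|z-\zeta|\le\rho_l\}$. A hole $B'\ne B$ that meets $A_{l'}$ with $l'>l$ lies in $\Delta(\zeta,\rho_l/2)$. So each hole other than $B$ meets at most one of these disjoint annuli. Hence for some $l$,
$$\operatorname{area}\phi(\Omega\cap A_l)+\sum_{B'\ne B,\ B'\cap A_l\ne\emptyset}(\operatorname{diam}B'^\phi)^2\le M/n.\tag{1}$$

For $\rho_l/2\le r\le\rho_l$, the set $J_r=\partial\Delta(\zeta,r)\setminus B$ is nonempty and connected. Put
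$$L(r)=\int_{J_r\cap\Omega}|\phi'|\,|dz|+\sum_{B'\cap J_r\ne\emptyset}\operatorname{diam}B'^\phi .$$
Let $e(B')$ be the length of the interval of those $r\in[\rho_l/2,\rho_l]$ for which $J_r$ meets $B'$. Considering the ray from $\zeta$ through the center of $B'$, we see that $B'\cap\overline\Delta(\zeta,\rho_l)$ contains a disk of diameter $e(B')$. Comparing areas gives $\sum e(B')^2\le4\rho_l^2$. By (1) and Cauchy–Schwarz,
$$\int_{\rho_l/2}^{\rho_l}L(r)\,dr=\int_{A_l\cap\Omega}|\phi'|\,dA+\sum e(B')\operatorname{diam}B'^\phi\le\sqrt{\pi+4}\;\rho_l\sqrt{M/n}.$$
Thus $L(r)\le6\sqrt{M/n}=2^{-g(k)}$ on a set of positive measure.

We claim that $\operatorname{diam}J_r^\phi\le L(r)$ for almost every $r$. Let $P_r$ be the union of the point holes of $D$ contained in $J_r^\phi$. In either case of (H2), $P_r$ has length zero for almost every $r$:

* Suppose the point holes of $\Omega$ have $\sigma$-finite length. Eilenberg's inequality [Ma, Theorem 7.7] shows that almost every $J_r$ meets only countably many holes. So $P_r$ is countable.
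* Suppose the point holes of $D$ have $\sigma$-finite length. Remove the countably many that correspond to disks. What remains of the sets $P_r$ is a disjoint family of Borel subsets of a set of $\sigma$-finite length. So all but countably many have length zero.

The rest of $J_r^\phi$ consists of countably many curves and holes whose diameters sum to at most $L(r)$. Since $J_r^\phi$ is connected, its projection onto any line is an interval of length at most $L(r)$. This proves the claim.

Choose $r$ with $\operatorname{diam}J_r^\phi\le2^{-g(k)}$ and apply Lemma 5 to $U=\Delta(\zeta,r)\supset\Delta(\zeta,\rho)$. This proves the first assertion.

It follows that $\phi$ has a boundary extension. For a point hole $B$, the set $\partial(B^\phi)$ is then a single point, and so $B^\phi$ is a point. Therefore $B_\infty$ is a disk. Once the indices of $B_0$ and $B_\infty$ are fixed, the choice of $\rho_1,\dots,\rho_n$ is effective by Lemma 6. ∎

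Lemma 7 proves sufficiency in (a). Now let $\Omega$, $\phi$ and $g$ be computable. Given $k$, enumerate the following open sets $U$:

1. rational disks with $\overline U\subset\Omega$ and $\operatorname{diam}\phi(\overline U)<2^{1-k}$;
2. the disks $\Delta(\zeta,\rho)$ of Lemma 7, for each disk hole $B$ and each $\zeta$ in a computable dense sequence in $\partial B$;
3. interiors of simple rational polygons with $\partial U\subset\Omega$, $z',z''\notin\overline U$ and $\operatorname{diam}\phi(\partial U)<2^{-g(k)}$.

The conditions in 1 and 3 are semidecidable. By Lemmas 5 and 7, every enumerated set satisfies $\operatorname{diam}\phi(\overline\Omega\cap U)\le2^{1-k}$.

Sets of type 1 cover $\Omega$, and sets of type 2 cover the boundary circles. By Zoretti's theorem [Wh], a point hole is surrounded by arbitrarily small Jordan curves in $\Omega$, which may be taken to be rational polygons. Since $\phi$ is continuous at the point, it lies in a set of type 3. So the enumerated sets cover $\overline\Omega$.

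Given approximations to $z\in\overline\Omega$, search for an enumerated $U$ containing $z$ and for a rational point of $U\cap\Omega$. The value of $\phi$ at that point is within $2^{1-k}$ of $\phi(z)$. Hence the extension is computable.

### 3.2. Necessity

Suppose $\phi$ has a boundary extension. Given $k$, put $\varepsilon=2^{-k-2}$. Choose $\eta$, less than half the radius of $\partial B_0$, such that
$$z_1,z_2\in\overline\Omega,\quad|z_1-z_2|\le3\eta\quad\Longrightarrow\quad|\phi(z_1)-\phi(z_2)|\le\varepsilon.$$
Take the list of Lemma 6(a). For an unlisted hole $B$, the whole continuum $\partial(B^\phi)=\phi(\partial B)$ has diameter at most $\varepsilon$. So only the listed holes need attention.

Let $B$ be listed. Put $C=\partial B$ and $K=B^\phi$, and take $\eta'$ from Lemma 6(b). Since $\phi(\overline\Omega\setminus C)$ misses $K$, compactness gives $\delta\in(0,\varepsilon)$ such that
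$$z\in\overline\Omega,\quad\operatorname{dist}(z,C)\ge\eta',\quad\zeta\in C\quad\Longrightarrow\quad|\phi(z)-\phi(\zeta)|>\delta.\tag{2}$$
Let $p,q\in\partial K=\phi(C)$ with $|p-q|\le\delta$. We claim that $p$ and $q$ lie in the same component of $Z=K\cap\overline\Delta(p,2\varepsilon)$.

Otherwise $Z$ is the union of disjoint compact sets $Z_1\ni p$ and $Z_2\ni q$. The segment $[p,q]$ then contains an open subsegment $G$, disjoint from $K$, with one endpoint in each $Z_i$. Write $\psi(w)=\{w\}^{\phi^{-1}}$, and let $e$ be either endpoint of $G$.

For each $w\in G$ there is $z_w\in\psi(w)\cap\overline\Omega$ with $\phi(z_w)\in[w,e]$. Indeed, either $w\in D$, or $[w,e]$ meets the boundary of the hole containing $w$. By (2), $\operatorname{dist}(z_w,C)<\eta'$, and so $\operatorname{diam}\psi(w)\le\eta$. Thus every $z\in\psi(w)$ is within $2\eta$ of $C$, and its radial projection $z^*\in C$ is within $3\eta$ of $z_w$. Hence $|\phi(z^*)-p|\le\varepsilon+\delta$, and $\phi(z^*)\in Z$.

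Let $P$ be the closure of the radial projection of the connected set $G^{\phi^{-1}}$. We have shown that the continuum $\phi(P)$ lies in $Z$. As $w\to e$, the points $z_w$ accumulate at some $\zeta$ with $\phi(\zeta)=e$. This forces $\zeta\in C$, and then $\zeta\in P$. So $\phi(P)$ contains both endpoints of $G$, a contradiction. The claim follows.

Since $\operatorname{diam}Z\le2^{-k}$, it suffices to choose $g$ strictly increasing with $2^{-g(k)}$ below each of the finitely many numbers $\delta$. If $\Omega$ and the extension are computable, then $\eta$, the list, $\eta'$ and $\delta$ can all be computed, by Lemma 6 and effective compactness. This completes the proof of Theorem 1. ∎

### 3.3. The exponent 2

Luo and Yao [LY] show that some summability hypothesis is needed. The following example locates the threshold.

**Proposition 8.** *There is a conformal map of a bounded, countably connected circle domain onto a bounded domain $D$ that has no boundary extension, although $D$ has the connectivity function $k+1$ and its bounded holes satisfy $\sum(\operatorname{diam}K)^p<\infty$ for every $p>2$.*

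*Proof.* Let $r_n=2^{-n-2}$ and $\varepsilon_n=r_ne^{-n^4}$. Let $D$ be the square $(0,1)^2$ minus the slits
$$[\,j/n+\varepsilon_n,\ (j+1)/n-\varepsilon_n\,]\times\{2^{-n}\},\qquad n\ge1,\quad 0\le j<n.$$
The assertions about $D$ are immediate. By [HS] there is a conformal map $\phi$ from a circle domain $\Omega$ onto $D$. The hole corresponding to the first slit is isolated, so it is a disk by the removable singularity theorem. After a Möbius transformation it is the unbounded hole, and $\Omega$ is bounded.

Fix $n\ge2$. Around each point $(j/n,2^{-n})$, $0\le j\le n$, consider the parts in $D$ of the upper semicircles of radii $r\in(\varepsilon_n,r_n)$. The lengths $L(r)$ of their preimages satisfy $\int L(r)^2\,dr/r\le\pi\operatorname{area}\Omega$. So one preimage has length $O(n^{-2})$.

These $n+1$ preimages, together with the $n$ holes corresponding to the slits of level $n$, form a chain. If $b_n$ is the sum of the squared diameters of these holes, the two ends of the chain are at distance at most $O(1/n)+\sqrt{nb_n}$. The holes are disjoint disks or points in a bounded set, so $\sum b_n<\infty$. Hence $\liminf nb_n=0$.

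A boundary extension would send the two ends of each chain to opposite sides of the square, contradicting uniform continuity. ∎

## 4. Proof of Theorem 2

From now on, $C$ denotes absolute constants. We first prove a classical type of crosscut estimate.

**Lemma 9.** *There is an absolute constant $A\ge1$ with the following property. Let $\phi$ be conformal on $\mathbb D$, $|\zeta|=1$, $0<t\le1/8$ and $z=(1-t)\zeta$. Then for some $r\in[2t,4t]$, the image of $J_r=\mathbb D\cap\partial\Delta(\zeta,r)$ lies within $At|\phi'(z)|$ of $\phi(z)$.*

*Proof.* Let $f=(\phi-\phi(z))/(t|\phi'(z)|)$ and $\mu(x)=1/((e+x)\log(e+x))$. Then $\int_{\mathbb C}\mu(|w|)^2dA\le2\pi$. Since $f$ is injective, Cauchy–Schwarz gives
$$\int_{2t}^{4t}\int_{J_r}\mu(|f|)\,|f'|\,|dw|\,dr\le\sqrt{16\pi t^2}\,\sqrt{2\pi}.$$
So for some $r$, the function $\log\log(e+|f|)$ varies by less than $9$ along $J_r$. The point $(1-r)\zeta\in J_r$ is at bounded hyperbolic distance from $z$, so $|f|\le C$ there by Koebe's distortion theorem. ∎

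Let $\phi\in\mathcal C(g,R)$ and $z\in\overline{\mathbb D}$. For $m\ge4$ put
$$z_m=(1-2^{-m})z,\qquad t_m=1-|z_m|\ge2^{-m},\qquad d_m=|\phi(z_{m+1})-\phi(z_m)|.$$
For $|w-z_m|\le t_m/2$, and in particular for $w=z_{m+1}$, Koebe's theorems give
$$\tfrac49|\phi'(z_m)||w-z_m|\le|\phi(w)-\phi(z_m)|\le4|\phi'(z_m)||w-z_m|,\qquad|\phi'(w)|\le12|\phi'(z_m)|.\tag{3}$$

Call $m$ *inner* if $2^{-m}\le1-|z|$, and *outer* otherwise. Fix a power of two $c\le1/(48A)$, and let $j_0$ be the least integer with $2^{-j_0}<1/(8R)$. The next lemma says that it is safe to stop as soon as two consecutive values are close enough.

**Lemma 10.** *Suppose $j\ge j_0$ and $d_m\le2c\,2^{-g(j)}$. Then $|\phi(z_{m'})-\phi(z)|\le2^{1-j}$ for all $m'\ge m$. If $m$ is outer and $\zeta=z/|z|$, then $\phi(\mathbb D\cap\Delta(\zeta,2t_m))$ lies in a closed disk of radius $2^{-j}$.*

*Proof.* If $m$ is inner, then $|z-z_m|=2|z_{m+1}-z_m|\le t_m/2$. By (3), $|\phi(z_{m'})-\phi(z)|\le36d_m\le2^{1-j}$.

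If $m$ is outer, then $|z|>15/16$, $t_m\le2^{1-m}\le1/8$ and $|z_{m+1}-z_m|\ge t_m/5$. So (3) gives $t_m|\phi'(z_m)|\le12d_m$. By Lemma 9, there is $r\in[2t_m,4t_m]$ with $\operatorname{diam}\phi(J_r)\le24Ad_m\le2^{-g(j)}$.

Apply Lemma 5 to $U=\Delta(\zeta,r)$. The set $\mathbb D\setminus\overline U$ contains $\Delta(0,1/2)$, whose image contains a disk of radius $1/(8R)>2^{-j}$. So it is $\phi(\mathbb D\cap U)$ that lies in a closed disk of radius $2^{-j}$. Both $z$ and $z_{m'}$ belong to the closure of $\mathbb D\cap U$. ∎

Let $\tau_j(z)$ be the least $m\ge4$ with $d_m\le c\,2^{-g(j)}$. We claim that
$$\tau_j(z)\le CR^4S(j)\qquad(j\ge j_0).\tag{4}$$

For outer $m$, the disks $W_m=\Delta(z_m,2^{-m}/8)$ are pairwise disjoint. By the mean value inequality for $|\phi'|^2$ and (3),
$$\operatorname{area}\phi(W_m)\ge\pi(2^{-m}/8)^2|\phi'(z_m)|^2\ge\pi d_m^2/256.\tag{5}$$
Let $m_j$ be the least $m\ge4$ that is inner or satisfies $d_m\le c\,2^{-g(j)}$. Since $\phi(\mathbb D)$ has area at most $\pi R^2$, (5) gives
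$$m_{j_0}\le CR^24^{g(j_0)}\le CR^44^{g(j_0)-j_0}.$$

If $m_{j+1}>m_j$, then $m_j$ is outer. By Lemma 10, all the sets $\phi(W_m)$ with $m_j\le m<m_{j+1}$ lie in one disk of radius $2^{-j}$. So (5) gives
$$m_{j+1}-m_j\le C\,4^{g(j+1)-(j+1)}.$$
Summing, $m_j\le CR^4S(j)$.

If $m_j$ is outer, then $\tau_j(z)=m_j$. If it is inner, (3) gives $d_{m_j+i}\le27\cdot2^{-i}d_{m_j}\le54R\,2^{-i}$. Then $\tau_j(z)\le m_j+g(j)+\log_2R+C$. This proves (4).

Now put $j=k+2\ge j_0$. By Cauchy's estimate, $\phi(z_m)$ can be found within $2^{-n}$ by one query of size $O_R(m+n)$.

**First algorithm.** Take for $m$ the bound in (4), and output $\phi(z_m)$ within $2^{-k-1}$. This is correct by Lemma 10, and proves (a).

**Second algorithm.** Compute $\phi(z_4),\phi(z_5),\dots$, each within $\frac14c\,2^{-g(j)}$. Stop when two consecutive results differ by at most $\frac32c\,2^{-g(j)}$, and output the first of them. Lemma 10 shows that the output is correct. The algorithm stops by step $\tau_j(z)$, so its time is polynomial in $\tau_j(z)+g(j)$.

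For $m\ge4$ let $E_{j,m}=\{z\in\partial\mathbb D:\tau_j(z)>m\}$. The disks $W_m$ belonging to $2^{-m}$-separated points of $E_{j,m}$ are disjoint. By (5), there are at most $CR^24^{g(j)}$ such points. So $E_{j,m}$ is covered by that many disks of radius $2^{-m}$.

Consequently, the probability that $\tau_j>2g(j)+i$ is at most $CR^22^{-i}$. This gives the bound on the expected time.

Finally, given $s>0$, choose an integer $\lambda>2/s$. Then $\sum_j4^{g(j)}2^{-s\lambda g(j)}<\infty$, so $\limsup_jE_{j,\lambda g(j)}$ has zero $s$-dimensional Hausdorff measure. Thus $\tau_j(z)=O(g(j))$ outside a set of dimension zero. This proves (b). ∎

## 5. Proof of Theorem 3

We construct explicit conformal maps onto thin spirals. The spiral converges to a prescribed point, but the $k$th digit of that point affects it only after conformal length of order $S(k)$.

The integer $\kappa$ will be fixed in §5.2, independently of $g$. Put
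$$N_k=2^{g(k)-k-\kappa},\qquad w_k=2^{-k-3}/N_{k+1}.$$
The $N_k$ are nondecreasing positive integers, and $w_{k+1}\le w_k/2$.

### 5.1. A spiral

Let $(a_k)$ be any real sequence with $|a_{k+1}-a_k|\le2^{-k-2}$, and let $a_\infty$ be its limit. The intervals $I_k=[a_k-2^{-k},a_k+2^{-k}]$ are nested, and both components of $I_k\setminus I_{k+1}$ have length at least $2^{-k-2}$. Divide each component into $N_k$ equal parts. The division points, including the endpoints of the $I_k$, form sequences $l_0<l_1<\cdots$ and $r_0>r_1>\cdots$ converging to $a_\infty$.

Join $r_i$ to $l_i$ by an upper semicircle, and $l_i$ to $r_{i+1}$ by a lower semicircle. This gives a $C^1$ spiral $\Gamma:[0,L)\to\mathbb C$, parametrized by arc length, where $L\le\infty$.

*Stage $k$* is the parameter interval $[s_k,s_{k+1}]$ in which $\Gamma$ passes from the right endpoint of $I_k$ to that of $I_{k+1}$. The construction gives:

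* Stage $k$ consists of $2N_k$ semicircles of radius at least $2^{-k-1}$. In particular, $s_{k+1}-s_k\ge\pi N_k2^{-k}$.
* Each endpoint of these semicircles is at distance at least $w_k$ from every other division point.
* $\Gamma([s_k,L))$ lies in the closed disk with diameter $I_k$.

If $s$ is in stage $k$, then for every $s'$,
$$|\Gamma(s)-\Gamma(s')|\ge\tfrac13\min(|s-s'|,w_k).\tag{6}$$
To see this, put $p=\Gamma(s)$ and $q=\Gamma(s')$. The inequality is clear if they lie on one semicircle. If their semicircles are distinct and nonconsecutive, the corresponding full circles are nested. The distance between these circles is attained on the real axis, so it is at least $w_k$.

If the semicircles are consecutive, then $|p-q|\ge|\operatorname{Im}p|+|\operatorname{Im}q|$. Each point $z$ of a semicircle is within arc length $\frac\pi2|\operatorname{Im}z|$ of one of its endpoints. If these endpoints for $p$ and $q$ coincide, then $|s-s'|\le\frac\pi2|p-q|$. If not, $w_k\le(1+\frac\pi2)|p-q|$. This proves (6).

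Next we slow the spiral down. Let $W$ be linear on each stage with $W(s_k)=w_k$, and put $w(s)=\min(s,W(s))$. On $(0,L)$, the function $w$ is positive, bounded and $1$-Lipschitz, and it tends to $0$ at both ends. So the solution of
$$\dot s=w(s),\qquad s(0)=s_1,$$
is an increasing bijection $\mathbb R\to(0,L)$. Put
$$\gamma(t)=\Gamma(s(t)),\qquad v(t)=|\gamma'(t)|=w(s(t)).$$

The function $\log v$ is $1$-Lipschitz. On stage $k$, the direction of $\gamma'$ turns at rate at most $2^{k+1}w_k\le1/4$. Hence a continuous branch of $\log\gamma'$ satisfies
$$|\log\gamma'(t)-\log\gamma'(t')|\le2|t-t'|.\tag{7}$$
Also $|s(t)-s(t')|\ge v(t)(1-e^{-|t-t'|})$, so (6) gives
$$|\gamma(t)-\gamma(t')|\ge\tfrac16v(t)\min(1,|t-t'|).\tag{8}$$

For $k\ge1$ define $T_k$ by $s(T_k)=s_k$. Then $T_1=0$ and $T_{k+1}-T_k\ge\pi N_k2^{-k}/w_k\ge2N_k^2$. Since $N_0\le N_1$,
$$T_{k+1}\ge4^{-\kappa}S(k)\qquad(k\ge1).\tag{9}$$
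Note that $T_k$, and the restriction of $\gamma$ to $(-\infty,T_k]$, depend only on $g$ and $a_0,\dots,a_k$.

### 5.2. Thickening the spiral conformally

Let $\Sigma=\{\xi:|\operatorname{Im}\xi|\le\pi/(2\ln2)\}$, and put
$$\sigma(\xi)=\frac1{1+2^{-\xi}},\qquad\chi(\xi)=\sigma(\xi+1)-\sigma(\xi).$$
On $\Sigma$ we have $\operatorname{Re}2^{-\xi}\ge0$. It follows that
$$|\chi(\xi)|,\ |\sigma'(\xi)|\le2^{-|\operatorname{Re}\xi|},\qquad\sum_{m\in\mathbb Z}\chi(\xi-m)=1.\tag{10}$$

The function $\sigma'$ is a logistic density. Its Fourier transform at $2\pi n$ is $y_n/\sinh y_n$, where $y_n=2\pi^2n/\ln2$. By Poisson summation and analytic continuation,
$$P(\xi):=\sum_{m\in\mathbb Z}\sigma'(\xi-m)=1+2\sum_{n\ge1}\frac{y_n}{\sinh y_n}\cos2\pi n\xi .$$
On $\Sigma$ we have $|\cos2\pi n\xi|\le\cosh(y_n/2)$. Since $y_n>28n$,
$$|P(\xi)-1|\le\sum_{n\ge1}\frac{y_n}{\sinh(y_n/2)}<10^{-3}.$$

For $0<h\le1/200$ define
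$$F(\xi)=\sum_{m\in\mathbb Z}\gamma(mh)\,\chi(\xi-m).$$
As $\gamma$ is bounded, $F$ is holomorphic near $\Sigma$. Summation by parts gives
$$F'(\xi)=\sum_m\big(\gamma((m+1)h)-\gamma(mh)\big)\sigma'(\xi-m).$$
Write $t=h\operatorname{Re}\xi$ and $y=|m-\operatorname{Re}\xi|$. By (7),
$$|\gamma(mh)-\gamma(t)|\le hv(t)\,y\,e^{2hy},$$
$$|\gamma((m+1)h)-\gamma(mh)-h\gamma'(t)|\le2h^2v(t)(y+1)e^{2h(y+1)}.$$
Summing against (10), we get
$$|F(\xi)-\gamma(t)|\le Chv(t),\qquad|F'(\xi)-h\gamma'(t)P(\xi)|\le Ch^2v(t).$$
These constants are absolute. So we can fix an absolute integer $\kappa$ such that $h=2^{6-\kappa}\le1/200$ satisfies
$$|F(\xi)-\gamma(t)|\le\frac{v(t)}{300},\qquad\Big|\frac{F'(\xi)}{h\gamma'(t)}-1\Big|\le\frac1{100}\qquad(\xi\in\Sigma).\tag{11}$$

Finally, with $u=(1+z)/(1-z)$, define
$$\phi(z)=\frac1{16}F(\log_2u)=\frac1{16}\sum_{m\in\mathbb Z}\gamma(mh)\Big(\frac u{u+2^{m-1}}-\frac u{u+2^m}\Big).\tag{12}$$

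**Lemma 11.** *The map $\phi$ is a Jordan $g$-map with $\phi(1)=a_\infty/16$. If $a_0=0$, then $\phi\in\mathcal C(g,R)$ for $R=8/(hw_1)$.*

*Proof.* Let $\xi,\xi'\in\Sigma$, and put $t=h\operatorname{Re}\xi$ and $t'=h\operatorname{Re}\xi'$.

Suppose $|t-t'|\le1/10$. By (7) and (11), on the segment $[\xi,\xi']$ we have $|F'/(h\gamma'(t))-1|\le1.01e^{0.2}-1<1/4$. Therefore
$$|F(\xi)-F(\xi')|\ge\tfrac34hv(t)|\xi-\xi'|,\qquad\operatorname{length}F([\xi,\xi'])\le\tfrac53|F(\xi)-F(\xi')|.\tag{13}$$
Suppose instead that $|t-t'|\ge1/10$. Then (8) and (11) give
$$|F(\xi)-F(\xi')|\ge\Big(\frac1{60}-\frac2{300}\Big)\max(v(t),v(t'))\ge\frac{v(t)}{100}.\tag{14}$$

By (11), $F$ extends continuously to the two ends of $\Sigma$, with the distinct values $F(-\infty)=r_0$ and $F(+\infty)=a_\infty$. Inequality (14) persists for $\xi'=\pm\infty$. So $F$ is injective on $\Sigma\cup\{\pm\infty\}$. Hence $\phi$ is continuous and injective on $\overline{\mathbb D}$, and $\phi(1)=a_\infty/16$.

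Let $k\ge1$, and let $p=F(\xi)$ and $q=F(\xi')$ be distinct points of the Jordan curve $F(\partial\Sigma\cup\{\pm\infty\})$ with $|p-q|\le hw_k$. We claim that they are joined by a subarc of diameter at most $2^{2-k}$. Put $s=s(t)$ and $s'=s(t')$, where $s(-\infty)=0$ and $s(+\infty)=L$. Up to symmetry there are four cases.

* **$w_k\le s\le s_k$.** Here $v(t)\ge w_k$, so (14) forces $|t-t'|<1/10$. By (13), $|\xi-\xi'|\le4/3$, which is less than the width of $\Sigma$. So $\xi$ and $\xi'$ lie on the same boundary line, and (13) supplies the arc.
* **$s,s'\ge s_k$.** The part of the curve with parameter at least $s_k$ is an arc through $F(+\infty)$. By (11), it lies within $w_k$ of the disk with diameter $I_k$.
* **$s,s'\le w_k$.** The part of the curve with parameter at most $w_k$ is an arc through $F(-\infty)$. It lies within $2w_k$ of $r_0$.
* **$s\le w_k$ and $s'\ge s_k$.** Then $|p-r_0|\le1/8$, while $|q-r_0|\ge1/4-1/16$. This contradicts $|p-q|\le hw_k$.

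This proves the claim. Now $hw_k/16=2^{-g(k+1)}$. So points of $\phi(\partial\mathbb D)$ within $2^{-g(k+1)}$ of each other are joined by a boundary arc of diameter at most $2^{-k-2}$. This verifies the condition on $g$ at all arguments $k+1\ge2$. At $0$ and $1$ it holds because $\operatorname{diam}\phi(\partial\mathbb D)<1/4$.

If $a_0=0$, then (11) and $v(0)=w_1$ give $|\phi|\le1$ and $|\phi'(0)|\ge hw_1/8$. ∎

### 5.3. Proof of Theorem 3(a)

Fix $k\ge2$. Define two sequences by $a_j^\pm=0$ for $j\le k$ and $a_j^\pm=\pm2^{-k-2}$ for $j>k$. Lemma 11 gives Jordan $g$-maps $\phi_\pm\in\mathcal C(g,R)$, with $R$ independent of $k$, and $\phi_\pm(1)=\pm2^{-k-6}$.

The curves $\gamma_\pm$ agree on $(-\infty,T_k]$ and differ by at most $2$ everywhere. If $z\in\mathbb D$ has $\ell$ binary places, then $|1-z|\ge2^{-\ell}$, so $|u|\le2^{\ell+1}$. By (10) and (12),
$$|\phi_+(z)-\phi_-(z)|\le\frac2{16}\sum_{m>T_k/h}|u|\,2^{-m}\le2^{\ell-T_k-1}.$$
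So if $\ell+n\le T_k$, a point within $2^{-n-1}$ of $\phi_+(z)$ is a valid answer to the query $(z,n)$ for both maps.

An algorithm with error at most $2^{-k-7}$ must distinguish the two maps. It must therefore make a query of size greater than $T_k$, and $T_k\ge4^{-\kappa}S(k-1)$ by (9). Replacing $k$ by $k-7$ proves (a). ∎

### 5.4. Proof of Theorem 3(b)

Let $a_k$ be $16$ times the computed dyadic approximation of $x$ within $2^{-k-7}$. Then $|a_{k+1}-a_k|\le2^{-k-2}$. So (12) defines a Jordan $g$-map with $\phi(1)=x$. It remains to answer a query of size $M$ in time polynomial in $M$.

The query point satisfies $|\log_2|u||\le\ell+1$. By (10), we may truncate (12) to $|m|\le M'$, where $M'=M+O(1)$. The coefficients in (12) are explicit rational expressions. So it suffices to compute $\gamma(t)$ within $2^{-M'}$ for $t=mh$ with $|m|\le M'$.

Let $k\ge1$ be least with $4^{-\kappa}S(k)\ge M'$. Then $k\le S(k-1)=O(M)$, and $t\le T_{k+1}$ by (9). Only $a_0,\dots,a_{k+1}$ and $N_0,\dots,N_{k+2}$ are involved in $\gamma(t)$. Finding $a_{k+1}$ requires $x$ within $2^{-k-8}$, which takes time polynomial in $S(k-1)$. Since $g$ is polynomial-time, all these numbers can be written in binary in time polynomial in $M$.

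Within a stage, the radii of the upper semicircles form an arithmetic progression, and so do those of the lower semicircles. So the arc length up to any given semicircle is $\pi$ times a dyadic number given by a closed formula. In particular, this yields $s_0,\dots,s_{k+1}$.

Since $\dot s\le s$, the relevant values of $s$ lie in $[s_1e^{-M'},s_{k+1}]$. On this interval $w$ has $O(k)$ linear pieces. Its values and the absolute values of its slopes are at least $2^{-\operatorname{poly}(M)}$. So the inverse function
$$t(s)=\int_{s_1}^s\frac{dy}{w(y)}$$
is a sum of $O(k)$ logarithmic terms, and can be evaluated to polynomially many bits in polynomial time.

Since $s(t)$ is $1$-Lipschitz, bisection with approximate comparisons finds $s(t)$ to the required precision. Binary search then locates the semicircle containing that parameter, and one complex exponential gives $\Gamma(s(t))$. Rounding near a junction of semicircles is harmless because $\Gamma$ is $1$-Lipschitz. Hence $\phi$ is polynomial-time. ∎

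## 6. Proof of Corollary 4

Condition 1 holds exactly when $S$ is polynomially bounded. So Theorem 2 gives 1 ⇒ 2, and 2 ⇒ 3 is trivial.

Suppose that $S$ is not polynomially bounded. Define a set $E$ of positive integers as follows. Write $k=2^i(2j+1)$, and put $k\in E$ if and only if the $i$th Turing machine does not accept $1^k$ within $S(k)$ steps. Then $E$ is decidable in time polynomial in $S(k)$.

Suppose the $i$th machine decides $E$ in time $k^d+d$. Choose $k'\ge2^{i+1}$ with $S(k')\ge(2k')^d+d$, and choose $k\in[k',2k']$ of the form $2^i(2j+1)$. The machine halts on $1^k$ within $S(k)$ steps, so by the definition of $E$ it gives the wrong answer. Thus $E$ is not decidable in time polynomial in $k$.

It follows that $x=\sum_{k\in E}4^{-k}$ is not polynomial-time computable, since its base-4 digits, all $0$ or $1$, can be recovered from approximations. But $x$ is computable within $2^{-k}$ in time polynomial in $S(\lceil k/2\rceil)$, hence in time polynomial in $S(k-9)$. By Theorem 3(b), condition 3 fails. This proves 3 ⇒ 1.

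Finally, if $S(k+1)\le S(k)^{O(1)}$, then $S(k-9)$, $S(k)$ and $S(k+2)$ are polynomially related. The last assertion therefore follows from Theorems 2(a) and 3(b). ∎
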